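\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\title{Exotic isolated invariant sets in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Conley asked to what extent the index of an isolated invariant set determines its continuation class. We show that in dimension four no topological invariant determines the smooth continuation class, not even that of the empty set. On the $K3$ surface, and on the complement of a complex curve in $\R^4$, we construct infinitely many isolated invariant sets of gradient flows which continue to the empty set through continuous flows. Through smooth flows they continue neither to the empty set nor to each other. The proof assigns to every isolated invariant set of a smooth flow a smooth manifold, which is invariant under smooth continuation. Its homology is the sum of the homology of the phase space and the Morse-Conley-Floer homologies of the flow and the reverse flow. When the latter vanish, the Seiberg-Witten invariant of this manifold is a secondary index, which we compute by knot surgery.

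\medskip
\noindent{\em AMS Subject Class:} 37B30, 37C10, 57K41, 57R55

\section{Introduction}

This paper concerns the converse of the continuation theorem of Conley theory. We construct a continuation invariant that depends on the smooth structure of the phase space, and use it to show that smooth and topological continuation differ in dimension four. The invariant is a manifold, and exists in every dimension. It is defined in Section~\ref{sec:fold}, and its homology is computed in Section~\ref{sec:homology}. Section~\ref{sec:examples} contains the examples. They are distinguished by gauge theory in Section~\ref{sec:surgery} and continued to the empty set in Section~\ref{sec:removal}. The main results are deduced in Section~\ref{sec:proofs}, and the topological discs that we need are found in Appendix~\ref{sec:discs}. We first state the results precisely.

\subsection{Continuation and Morse-Conley-Floer homology}

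For a flow $\phi$ on a manifold $M$ and a compact set $N$, let $\Inv(N,\phi)$ be the union of the orbits contained in $N$. If $S=\Inv(N,\phi)$ lies in $\Int N$, then $N$ is an \emph{isolating neighborhood} and $S$ is an \emph{isolated invariant set}. An \emph{isolated homotopy} is a homotopy of flows $\phi_\lambda$, $\lambda\in[0,1]$, with a common isolating neighborhood $N$. It joins the pair $(\Inv(N,\phi_0),\phi_0)$ to the pair $(\Inv(N,\phi_1),\phi_1)$.

\begin{definition}
Two pairs $(S,\phi)$ and $(S',\phi')$ are related by \emph{topological continuation} if they are joined by a finite chain of isolated homotopies which are continuous as maps $[0,1]\times\R\times M\to M$. They are related by \emph{smooth continuation} if these maps can be taken smooth. We call $S$ topologically, respectively smoothly, \emph{removable} if it is so related to the empty set.
\end{definition}

The isolating neighborhood may change along the chain. We often specify a smooth homotopy by vector fields defined only near $N$. They are extended by a cutoff, and different extensions are related by smooth continuation. In particular, a smooth continuation in an open subset of $M$ gives one in $M$.

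The Conley index is invariant under topological continuation~\cite{Con}. For smooth flows its homology is the Morse-Conley-Floer homology $HI_*(S,\phi)$ of Rot and Vandervorst~\cite{RV1}. On an oriented $m$-manifold there is a duality
\begin{equation}\label{eq:duality}
HI_k(S,\phi)\cong HI^{m-k}(S,\phi^{-1}),
\end{equation}
where $\phi^{-1}$ is the reverse flow, cf.~\cite{Mc,RV2}. A non-trivial index shows that $S$ is not removable, and this is how the index forces the existence of orbits.

Conley asked to what extent the index determines the continuation class~\cite[IV.8.1.A]{Con}. Positive results are due to Reineck~\cite{Re}, in high dimensions and under simple connectivity assumptions on an isolating block, and to Jongeneel~\cite{Jo} and Kvalheim~\cite{Kv} for asymptotically stable equilibria. In general the index is not a complete invariant. It is refined by Floer's module structure~\cite{Fl} and by the index over a base of Mrozek, Reineck and Srzednicki~\cite{MRS}. These refinements are again invariant under topological continuation.

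\subsection{Exotic isolated invariant sets}

For a closed, oriented, smooth $4$-manifold $X$ with $H_1(X)=0$ and $b^+(X)>1$ we write $\SW_X\in\Z[H_2(X)]$ for the Seiberg-Witten invariant, considered up to sign. An \emph{admissible pair} $(X,T)$ consists of such a manifold and a smoothly embedded torus $T$ with trivial normal bundle and simply connected complement. Then $X$ is simply connected and $[T]$ is a primitive class. The basic example is an elliptic $K3$ surface with a section, and a regular fiber $T$. Here $\SW_X=1$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega$ be one of the following $4$-manifolds:
\begin{enumerate}
\item[(a)] the $K3$ surface, or more generally a manifold $X$ with $\SW_X\ne0$ that belongs to an admissible pair $(X,T)$ with $[T]$ not characteristic;
\item[(b)] the open subset $\{z_1^d+z_2^d\neq1\}$ of $\C^2=\R^4$, for a suitable $d$.
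\end{enumerate}
There are smooth gradient flows on $\Omega$ with isolated invariant sets $S_1,S_2,\ldots$, each consisting of four non-degenerate critical points and transverse connecting orbits, such that
\begin{enumerate}
\item[(i)] every $S_n$ is topologically removable;
\item[(ii)] no $S_n$ is smoothly removable, and no two of them are related by smooth continuation.
\end{enumerate}
\end{theorem}

By (i), every invariant of topological continuation takes the same value on $S_n$ as on the empty set. Hence no such refinement of the Conley index can decide smooth removability. We do not know whether such sets exist when $\Omega$ is all of $\R^4$, cf.~Remark~\ref{rem:R4}. Gompf~\cite{Go2} used exotic orbit spaces to find flows that are topologically but not smoothly equivalent. Continuation is a much coarser relation than smooth conjugacy by an isotopy, since it allows arbitrary bifurcations.

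\subsection{The fold manifold}

The invariant can be pictured as follows. Replace an isolating block by three copies of itself, the middle one reversed, glued in a zigzag along the exit and entrance sets. The actual definition uses Lyapunov functions instead of blocks.

\begin{theorem}\label{thm:fold}
To an isolated invariant set $S$ of a smooth flow $\phi$ on an $m$-manifold $M$ there is associated a smooth $m$-manifold $M_S$ with a map $\pi:M_S\to M$, with the following properties.
\begin{enumerate}
\item[(i)] Up to diffeomorphisms that commute with $\pi$ up to homotopy, $M_S$ depends only on the smooth continuation class of $(S,\phi)$.
\item[(ii)] One can arrange that $\pi$ is a diffeomorphism over the complement of any given isolating neighborhood. In particular $M_\emptyset=M$.
\item[(iii)] For every local coefficient system $L$ on $M$,
$$
H_k(M_S;\pi^*L)\cong H_k(M;L)\oplus HI_k(S,\phi;L)\oplus HI_k(S,\phi^{-1};L),
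$$
and $\pi_*$ is the projection to the first summand.
\end{enumerate}
\end{theorem}

We call $M_S$ the \emph{fold manifold} of $S$. The two groups that are related by the duality \eqref{eq:duality} thus come from a single manifold, which retains information when they vanish.

\subsection{The Seiberg-Witten index}

Let $X$ be a closed, oriented, simply connected $4$-manifold with $b^+(X)>1$, and suppose that $HI_*(S,\phi)=0$. By \eqref{eq:duality} also $HI_*(S,\phi^{-1})=0$, so $\pi:X_S\to X$ is an isomorphism on homology. Orient the closed manifold $X_S$ so that $\pi$ has degree one. Then $H_1(X_S)=0$ and $b^+(X_S)>1$.

\begin{definition}
The \emph{Seiberg-Witten index} of $S$ is
$$
\SW(S,\phi)=\pi_*\SW_{X_S}\in\Z[H_2(X)]/\pm1.
$$
\end{definition}

By Theorem~\ref{thm:fold} it is invariant under smooth continuation, and it equals $\SW_X$ if $S$ is smoothly removable. Write $\Lambda=\Z[t,t^{-1}]$. In $\Z[H_2(X)]$ the letter $t$ denotes the group element $[T]$.

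\begin{theorem}\label{thm:formula}
Let $(X,T)$ be admissible and let $p\in\Lambda$ with $p(1)=1$. There is a gradient flow $\phi_p$, supported in a tubular neighborhood of $T$, with an isolated invariant set $S_p$ consisting of four non-degenerate critical points and transverse connecting orbits, such that $HI_*(S_p,\phi_p)=0$ and
$$
\SW(S_p,\phi_p)=p(t^2)\,p(t^{-2})\cdot\SW_X.
$$
\end{theorem}

The polynomial $p$ counts connecting orbits according to their winding along a circle in $T$. This circle is contractible in $X$, but the Seiberg-Witten index still detects the count.

\subsection{Forcing}

The secondary index gives existence results in situations where the Morse inequalities give nothing.

\begin{corollary}\label{cor:forcing}
Let $X$ be a projective elliptic $K3$ surface with a section, let $T$ be a regular fiber, and suppose that $p$ is not a monomial. Let $(S,\phi)$ be related to $(S_p,\phi_p)$ by smooth continuation. Then $S$ meets every surface that is smoothly isotopic to a smooth hyperplane section. If $\phi$ is the gradient flow of a Morse function, then $S$ contains at least four critical points.
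\end{corollary}

\section{Lyapunov pairs and the fold manifold}\label{sec:fold}

Pairs of functions, one decreasing and one increasing along the flow, were used by Wilson and Yorke~\cite{WY} to construct isolating blocks. We use a variant that can be chosen to persist under perturbation of the vector field.

\subsection{Lyapunov pairs}

\begin{definition}
Let $\xi$ be a smooth vector field on $M$ with isolating neighborhood $N$. A \emph{Lyapunov pair} for $(\xi,N)$ consists of smooth functions $P,Q:M\to[0,\infty)$ such that
\begin{enumerate}
\item[(L1)] on $N$ we have $\xi P<0$ where $P>0$, and $\xi Q>0$ where $Q>0$;
\item[(L2)] $P+Q>1$ on $M\setminus\Int N$.
\end{enumerate}
\end{definition}

The differential of a non-negative function vanishes at its zeros. Hence $\xi P\le0\le\xi Q$ on all of $N$, and the Lyapunov pairs for $(\xi,N)$ form a convex set.

\begin{lemma}[Existence]\label{lem:pairs}
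Let $N'\subset N$ be isolating neighborhoods of the same set $S$ for $\xi$. There are functions $P,Q$, vanishing near $S$, that form a Lyapunov pair for both $(\xi',N)$ and $(\xi',N')$ whenever $\xi'$ is sufficiently $C^0$-close to $\xi$ on $N$. One can take $P=Q=1$ outside a compact subset of any given neighborhood of $N$.
\end{lemma}

\begin{proof}
Let $\phi$ be the flow of $\xi$, and let $w\geq0$ be a smooth function with zero set $N$. For $\tau>0$ set
$$
a(x)=\int_0^\tau e^{-s}w(\phi(-s,x))\,ds,\qquad b(x)=\int_0^\tau e^{-s}w(\phi(s,x))\,ds.
$$
These functions vanish on $S$, and
\begin{align*}
\xi a(x)&=-a(x)+w(x)-e^{-\tau}w(\phi(-\tau,x)),\\
\xi b(x)&=b(x)-w(x)+e^{-\tau}w(\phi(\tau,x)).
\end{align*}
Thus $\xi a\le-a$ and $\xi b\ge b$ on $N$. Every point of the compact set $N\setminus\Int N'$ leaves $N$ in forward or backward time. For large $\tau$ we therefore have $a+b>0$ on this set. After scaling $w$ we have $\max(a,b)\ge2$ there.

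Choose a smooth function $\chi$ that vanishes on $(-\infty,1]$, with $\chi'>0$ on $(1,\infty)$ and $\chi(2)>1$. Put $P=\chi\circ a$ and $Q=\chi\circ b$. They vanish near $S$. We have $\xi a\le-1$ on the compact set $N\cap\{a\ge1\}$ and $\xi b\ge1$ on $N\cap\{b\ge1\}$. Hence (L1) holds on $N$ for all $\xi'$ close to $\xi$.

The open set $O=\{P+Q>1\}$ contains $N\setminus\Int N'$, so $O\cup\Int N$ is a neighborhood of $N$. Let $\rho:M\to[0,1]$ equal $1$ near $N$ and have compact support in $O\cup \Int N$ and in the given neighborhood. Replace $P$ by $\rho P+1-\rho$ and $Q$ by $\rho Q+1-\rho$. Then $P+Q>1$ outside $\Int N'$.
\end{proof}

\subsection{The fold manifold}

For a Lyapunov pair define $\Gamma:M\times\R\to\R$ by
$$
\Gamma(x,y)=y^3-y+P(x)(y-1)+Q(x)(y+1).
$$
Set $M_S=\Gamma^{-1}(0)$, and let $\pi:M_S\to M$ be the projection. We regard $\xi$ as a vector field on $M\times\R$ with zero $y$-component. Then
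\begin{equation}\label{eq:derivatives}
\Gamma_y=3y^2-1+P+Q,\qquad \xi\Gamma=(y-1)\,\xi P+(y+1)\,\xi Q.
\end{equation}

\begin{lemma}\label{lem:regular}
Zero is a regular value of $\Gamma$, and $M_S\subset M\times[-1,1]$. The map $\pi$ is a diffeomorphism over $\{P+Q>1\}$.
\end{lemma}

\begin{proof}
We have $\Gamma>0$ for $y>1$ and $\Gamma<0$ for $y<-1$. Where $P+Q>1$ we have $\Gamma_y>0$, so $\Gamma(x,\cdot)$ has exactly one zero, and it is simple. Suppose now that $\Gamma=\Gamma_y=0$ at $(x,y)$. By \eqref{eq:derivatives} we have $|y|<1$ and $P+Q\le1$, so $x\in N$. Both terms of $\xi\Gamma$ are then non-negative, and by (L1) their sum vanishes only if $P(x)=Q(x)=0$. In that case $\Gamma(x,y)=y^3-y$ has only simple zeros. Hence $\xi\Gamma>0$ at $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}(i) and (ii)]
Part (ii) follows from Lemma~\ref{lem:regular} and (L2). If $S=\emptyset$ we may take $N=\emptyset$. For (i), call $(M_0,\pi_0)$ and $(M_1,\pi_1)$ \emph{equivalent} if there is a diffeomorphism $g:M_0\to M_1$ with $\pi_1\circ g$ homotopic to $\pi_0$.

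First fix $\xi$ and $N$. Join two Lyapunov pairs by the segment $(P_s,Q_s)$, with functions $\Gamma_s$. By Lemma~\ref{lem:regular} the set
$$
\{(s,x,y)\in[0,1]\times M\times\R\,|\,\Gamma_s(x,y)=0\}
$$
is a manifold on which $s$ is a submersion. Its projection to $[0,1]\times M$ is proper, and is a diffeomorphism over $[0,1]\times(M\setminus N)$. Thus $\partial_s$ has a lift that keeps $x$ constant outside a compact set. Its flow is defined for all $s\in[0,1]$ and gives both the diffeomorphism and the homotopy.

If $N_1$ and $N_2$ isolate $S$, then so does $N_1\cap N_2$. Lemma~\ref{lem:pairs}, applied to $N_1\cap N_2\subset N_i$, shows that the equivalence class does not depend on the neighborhood. Finally, let $\xi_\lambda$ generate a smooth isolated homotopy. By Lemma~\ref{lem:pairs} one Lyapunov pair serves for all $\lambda$ near a given $\lambda_0$. The equivalence class is therefore locally constant in $\lambda$, hence constant.
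\end{proof}

The proof only uses that the vector fields $\xi_\lambda$ depend continuously on $\lambda$ in the $C^0$ topology.

\section{Homology of the fold manifold}\label{sec:homology}

For a local system $L$ on $M$ we put $HI_*(S,\phi;L)=H_*(B,B_-;L)$, where $B$ is an isolating block for $S$ with exit set $B_-$. For $L=\Z$ this is Morse-Conley-Floer homology, by~\cite[Section 1.2]{RV1}. We use three standard properties, cf.~\cite{Con,Sa}. The group does not depend on the block. It is unchanged by taking the product with a sink in $\R$. For a Morse-Smale gradient flow it is the homology of the local Morse complex, in which each connecting orbit is counted with its sign and its holonomy. The maps in the usual proofs lift to covering spaces, so local coefficients require no change.

\begin{proof}[Proof of Theorem~\ref{thm:fold}(iii)]
We omit $L$ from the notation and use a Lyapunov pair that vanishes near $S$. The hypersurface $M_S$ divides $M\times[-2,2]$ into the parts $W^\pm=\{\pm\Gamma\ge0\}$, which contain $M^\pm=M\times\{\pm2\}$. The projection retracts $W^\pm$ onto $M^\pm$, so
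$$
H_k(W^\pm)\cong H_k(M)\oplus H_k(W^\pm,M^\pm).
$$
The Mayer-Vietoris sequence therefore breaks into short exact sequences
$$
0\to H_k(M_S)\to H_k(W^+)\oplus H_k(W^-)\to H_k(M)\to0,
$$
and we obtain
$$
H_k(M_S)\cong H_k(M)\oplus H_k(W^+,M^+)\oplus H_k(W^-,M^-),
$$
with $\pi_*$ the first projection. Replacing $(\xi,P,Q,y)$ by $(-\xi,Q,P,-y)$ changes the sign of $\Gamma$. It thus suffices to prove that $H_k(W^+,M^+)\cong HI_k(S,\phi)$.

Let $\kappa:M\to[0,1]$ be supported in $\Int N$ and equal to $1$ near the compact set $\{P+Q\le1\}$. Consider the vector field
$$
\eta=\kappa\,\xi+\Gamma_y\,\partial_y,\qquad\text{for which}\qquad \eta\Gamma=\kappa\,\xi\Gamma+\Gamma_y^2.
$$
By \eqref{eq:derivatives} and (L1) we have $\eta\Gamma\ge0$ on $M\times[-1,1]$, with equality exactly where $P=Q=0$ and $y=\pm1/\sqrt3$. At these points $\Gamma=\mp2/(3\sqrt3)$. For $y\ge1$ the $y$-component of $\eta$ is at least $2$. So $\eta$ enters $W^+$ transversely along $M_S$ and leaves it transversely along $M^+$.

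A full orbit in $W^+$ stays in a compact subset of $M\times[-1,1]$, and $\Gamma$ is non-decreasing along it. Both of its limit sets lie in $\{P=Q=0\}\times\{-1/\sqrt3\}$, where $\Gamma$ is constant. Hence $\Gamma$ is constant on the orbit, and the orbit itself lies in this set. It follows that the maximal invariant set in $W^+$ is $S\times\{-1/\sqrt3\}$. Near this set $\eta=\xi+(3y^2-1)\partial_y$ is the product of $\xi$ with a sink.

If $M$ is closed, $W^+$ is an isolating block with exit set $M^+$, and we are done. In general we restrict to the invariant set $M_0\times\R$, where $M_0$ is a compact submanifold of codimension zero containing $N$ in its interior. This does not change $H_*(W^+,M^+)$, because over $M\setminus\Int M_0$ the set $W^+$ is a collar of $M^+$.
\end{proof}

\section{Isolated invariant sets near a torus}\label{sec:examples}

In $\R^3$, with cylindrical radius $r$ and height $z$, consider the solid cylinder and the solid torus
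$$
C=\{r\le2,\ |z|\le1\},\qquad V=\{1\le r\le2,\ |z|\le1\}.
$$
The circle $c=\{r=1,\ z=0\}$ represents a generator $t$ of $\pi_1(V)$. This makes $\Lambda$ a local system on $V$.

\subsection{Two saddles in a solid torus}

We begin with an invariant set in $V$ that is removable in $C$.

\begin{lemma}\label{lem:saddles}
Let $p\in\Lambda$ with $p(1)=1$. There is a smooth family of vector fields $\xi_\lambda$, $\lambda\in[0,1]$, on $\Int C$ with a common isolating neighborhood $N_0$ such that
\begin{enumerate}
\item[(i)] $\Inv(N_0,\xi_1)=\emptyset$;
\item[(ii)] $\xi_0$ is the negative gradient of a function $f$ for some metric, and the set $G=\Inv(N_0,\xi_0)$ consists of two non-degenerate critical points, of indices $2$ and $1$, and finitely many transverse connecting orbits;
\item[(iii)] $G\subset\Int V$, and up to a unit the local Morse complex of $G$ with coefficients in $\Lambda$ is $\Lambda\xrightarrow{\,p\,}\Lambda$.
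\end{enumerate}
\end{lemma}

\begin{proof}
Since $p(1)=1$, we can write $p=\sum_{i=0}^{2k}(-1)^it^{n_i}$. We first work in $\R^3$. Modify the function $z$ and its gradient $\partial_z$ on a compact set to create a cancelling pair of critical points of indices $2$ and $1$, cf.~\cite[Section 8]{Mi}. Call the new function $f$. In an intermediate level surface the descending circle of the first point meets the ascending circle of the second transversely in one point. An isotopy supported near this point turns it into $2k+1$ transverse intersections with alternating signs. By~\cite[Lemma 4.7]{Mi} the isotopy is realized by a compactly supported change of the gradient-like field. The new field is the gradient of $f$ for a suitable metric. Let $\xi_0$ be its negative. The union $G$ of the bounded orbits of $\xi_0$ consists of the critical points and connecting orbits $\gamma_0,\ldots,\gamma_{2k}$, where $\gamma_i$ has sign $(-1)^i$.

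Set $\xi_\lambda=(1-\lambda)\xi_0-\lambda\partial_z$. All these fields equal $-\partial_z$ outside a large cube. From a point outside the cube one of the two vertical rays misses the cube, so all bounded orbits lie in the cube. A compact neighborhood $N_0$ of the cube is therefore isolating for all $\lambda$, and (i) and (ii) hold.

For each $i$ choose $|n_i|$ small discs transverse to $\gamma_i$, oriented according to the sign of $n_i$, and add one disc disjoint from $G$. Join these disjoint discs by thin bands missing $G$ to form one embedded oriented disc. Its boundary is an unknot $\ell$, disjoint from $G$, whose linking number with the loop $\gamma_i-\gamma_0$ is $n_i-n_0$. By an isotopy of $\bS^3=\R^3\cup\{\infty\}$ supported in the complement of $G$ we make $\ell$ pass through $\infty$. As $\ell$ is unknotted, there is a diffeomorphism $\R^3\to\Int C$ taking $\ell\setminus\{\infty\}$ to the axis. After a radial expansion it maps the compact set $G$ into $\Int V$. After a reflection, if necessary, the loop $\gamma_i-\gamma_0$ represents $t^{n_i-n_0}$. We transport all the data by this diffeomorphism. The boundary operator is then multiplication by $t^{-n_0}p$.
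\end{proof}

\subsection{The sets $S_p$}\label{subsec:Sp}

Let $e:\bS^1\times V\to X$ be a smooth embedding into a $4$-manifold, that is, a parametrized tubular neighborhood of a torus $T$. We identify $\bS^1\times V$ with its image and write $\theta$ for the coordinate on $\bS^1$. Fix a compact neighborhood $N_1\subset N_0\cap\Int V$ of $G$. Choose a function on $X$ with compact support in $\bS^1\times\Int V$ that equals $\cos\theta+f$ near $\bS^1\times N_1$, and a metric that is the product metric there. Let $\phi_p$ be the negative gradient flow. Near $\bS^1\times N_1$ it is generated by
\begin{equation}\label{eq:field}
\sin\theta\,\partial_\theta+\xi_0.
\end{equation}
Thus $\bS^1\times N_1$ isolates the set
$$
S_p=\bS^1\times G.
$$
It contains four non-degenerate critical points, of indices $1,2,2,3$, and its connecting orbits are transverse. Its integral local Morse complex is the tensor product of the complex of the circle with that of $G$. The latter is acyclic because $p(1)=1$, so $HI_*(S_p,\phi_p)=0$.

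\section{Folding and knot surgery}\label{sec:surgery}

Let $K\subset\bS^3$ be a knot with exterior $E(K)$ and symmetrized Alexander polynomial $\Delta_K$. \emph{Knot surgery} on $(X,T)$ replaces a tubular neighborhood of $T$ by $\bS^1\times E(K)$. The gluing sends the longitude of $K$ to the boundary of a normal disc of $T$, and the product of $\bS^1$ with the meridian of $K$ to a parallel copy of $T$. Any manifold obtained in this way is denoted by $X_K$.

\begin{theorem}[Fintushel-Stern \cite{FS1}]\label{thm:FS}
If $(X,T)$ is admissible, then $\SW_{X_K}=\Delta_K(t^2)\cdot\SW_X$.
\end{theorem}

This is the form stated in~\cite[Section 2]{FS2}. The cusp neighborhood assumed in~\cite{FS1} is unnecessary by the gluing theorem of Taubes~\cite{Ta2}. The basic classes of both manifolds are orthogonal to $T$, and are identified by representing them in the common complement of the surgery region.

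Choose a Lyapunov pair for $(\xi_0,N_1)$ with $P=Q=1$ outside a compact subset of $\Int V$. Let $\pi:V_G\to V$ be the resulting fold manifold over $V$. Near the boundary $\pi$ identifies $V_G$ with $V$.

\begin{proposition}\label{prop:knot}
The manifold $V_G$ is the exterior of a knot $K\subset\bS^3$. The meridian of $K$ is $c$, its longitude is the boundary of a meridian disc of $V$, and $\Delta_K(t)=p(t)p(t^{-1})$.
\end{proposition}

\begin{proof}
Regard $C$ as a subset of $\bS^3$, and extend $P$ and $Q$ by $1$. By Lemma~\ref{lem:saddles}(i) the set $G$ is smoothly removable in $\bS^3$. Theorem~\ref{thm:fold} gives
$$
V_G\cup(\bS^3\setminus\Int V)=(\bS^3)_G\cong\bS^3.
$$
The second piece is a solid torus in which $c$ bounds a meridian disc. Hence $V_G$ is the exterior of its core $K$, and $c$ is the meridian of $K$.

Now apply Theorem~\ref{thm:fold}(iii) with $M=\Int V$. The reverse flow has the same connecting orbits, traversed backwards. Since $V$ is orientable, their signs agree with the original ones up to a common factor, cf.~\cite[Section 8]{RV2}. The complex of the reverse flow is therefore multiplication by $p(t^{-1})$, up to a unit, again from degree $2$ to degree $1$.

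With integer coefficients both complexes are acyclic, so $\pi_*:H_1(V_G)\to H_1(V)$ is an isomorphism. The boundary of a meridian disc of $V$ is thus null-homologous in $V_G$, and is the longitude of $K$. Moreover $H_1(V_G;\pi^*\Lambda)$ is the Alexander module of $K$. Since $H_1(V;\Lambda)=0$, we find
$$
H_1(V_G;\pi^*\Lambda)\cong\Lambda/(p(t))\oplus\Lambda/(p(t^{-1})).
$$
The order of this module is $p(t)p(t^{-1})$, which is symmetric and equals $1$ at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Regard $P$ and $Q$ as functions on $\bS^1\times V$ that do not depend on $\theta$, and extend them by $1$ to $X$. By \eqref{eq:field} they form a Lyapunov pair for $\phi_p$ and the neighborhood $\bS^1\times N_1$. Hence
$$
X_{S_p}=\bigl(X\setminus(\bS^1\times\Int V)\bigr)\cup(\bS^1\times V_G).
$$
By Proposition~\ref{prop:knot} this is a knot surgery manifold $X_K$. The map $\pi$ is the identity outside the surgery region, so $\pi_*$ induces the identification of classes used in Theorem~\ref{thm:FS}. That theorem and Proposition~\ref{prop:knot} give the formula.
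\end{proof}

\section{Topological removal}\label{sec:removal}

The set $G$ can be removed if the hole in $V$ is filled. To remove $\bS^1\times G$ it turns out to be enough to fill the hole over a short arc $I\subset\bS^1$. Put
$$
U=(\bS^1\times V)\cup(I\times C)\subset\bS^1\times\R^3.
$$
Thus $U$ is obtained from $\bS^1\times V$ by attaching the $2$-handle $I\times\{r\le1,\ |z|\le1\}$ along a circle $\{\theta_0\}\times c$, with $\theta_0\in\Int I$ and framing $(\partial_\theta,\partial_z)$.

\begin{proposition}\label{prop:model}
The set $S_p$ is smoothly removable in $\Int U$.
\end{proposition}

\begin{proof}
We use three isolated homotopies. First let the coefficient of $\partial_\theta$ in \eqref{eq:field} tend to zero. The neighborhood $\bS^1\times N_1$ isolates $S_p$ throughout, and we arrive at the field $\xi_0$.

Next choose a compact arc $I'\subset\Int I$ and a smooth function $\beta:\bS^1\to[0,1]$, supported in $\Int I'$, with $\beta(\theta_0)=1$. Consider the vector fields
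$$
\zeta_\lambda(\theta,x)=\xi_{\lambda\beta(\theta)}(x),\qquad \lambda\in[0,1],
$$
which preserve $\theta$, and the compact set
$$
N=(\bS^1\times N_1)\cup(I'\times N_0)\subset\Int U.
$$
A full orbit in $N$ lies in $\{\theta\}\times\Inv(N_0,\xi_{\lambda\beta(\theta)})$ for some $\theta$. If $\beta(\theta)=0$ this set is $\{\theta\}\times G$. Otherwise it is contained in $\Int I'\times\Int N_0$. In both cases it lies in $\Int N$. So $N$ is isolating for all $\lambda$, and $\Inv(N,\zeta_0)=S_p$. By Lemma~\ref{lem:saddles}(i) the set $\Inv(N,\zeta_1)$ misses the slice $\{\theta=\theta_0\}$.

Finally consider $\zeta_1+\epsilon\partial_\theta$. For $\epsilon=0$ every point of the compact set $\partial N\cup(\{\theta_0\}\times N_0)$ leaves $N$ in forward or backward time. The same is true for all small $\epsilon$. Hence $N$ remains isolating, and its invariant set still misses the slice. But for $\epsilon>0$ every full orbit crosses the slice. The invariant set is therefore empty.
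\end{proof}

\begin{definition}
Let $\Omega\subset X$ be open. A smooth embedding $e:\bS^1\times V\to\Omega$ is \emph{compressible in $\Omega$} if it extends to a topological embedding $\bar e:U\to\Omega$.
\end{definition}

\begin{proposition}\label{prop:removal}
If $e$ is compressible in $\Omega$, then $S_p$ is topologically removable in $\Omega$.
\end{proposition}

\begin{proof}
The flow $\phi_p$ has compact support in $\bS^1\times\Int V$, so it is also a smooth flow on $\Int U$. After a cutoff, the continuation of Proposition~\ref{prop:model} starts at $\phi_p$ and consists of flows supported in one compact subset of $\Int U$. By invariance of domain $\bar e(\Int U)$ is open in $\Omega$. Conjugate the flows by $\bar e$ and extend them by the identity. This gives continuous isolated homotopies on $\Omega$ that join $(S_p,\phi_p)$ to the empty set.
\end{proof}

\section{Exotic sets and forcing}\label{sec:proofs}

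\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:closed} and~\ref{prop:curve} below, in both cases there is an admissible pair $(X,T)$ with $\SW_X\neq0$ such that $\Omega$ is an open subset of $X$ and $T$ has a parametrized neighborhood that is compressible in $\Omega$. For $n\ge1$ let $S_n$ be the set of Section~\ref{subsec:Sp} for $p=n+1-nt$. Part (i) is Proposition~\ref{prop:removal}. By Theorem~\ref{thm:formula} the Seiberg-Witten index of $S_n$ in $X$ is
$$
\bigl(2n^2+2n+1-n(n+1)(t^2+t^{-2})\bigr)\cdot\SW_X.
$$
The group $H_2(X)$ is free abelian and $[T]\neq0$. Hence $\Z[H_2(X)]$ is an integral domain in which $t$ has infinite order. These indices therefore differ from each other and from $\SW_X$, also up to sign. A smooth continuation in $\Omega$ gives one in $X$, and (ii) follows.
\end{proof}

For the corollary we use the adjunction inequality, cf.~\cite[Theorem 2.4.8]{GS}. Let $\Sigma$ be a smoothly embedded, closed, connected, oriented surface of genus $g\geq1$ with $\Sigma\cdot\Sigma>0$ in a closed oriented $4$-manifold with $b^+>1$. Then $2g-2\ge\Sigma\cdot\Sigma+|k\cdot\Sigma|$ for every basic class $k$.

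\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
Let $\delta\ge1$ be the difference between the highest and the lowest exponent of $p$. Since $\SW_X=1$, the manifold $X_S$ has a basic class $k$ with $\pi_*k=2\delta[T]$. Let $\Sigma$ be isotopic to a smooth hyperplane section. Then $2g-2=\Sigma\cdot\Sigma>0$ and $\Sigma\cdot T>0$. If $\Sigma$ were disjoint from $S$, it would be disjoint from an isolating neighborhood, and would lift to $X_S$ by Theorem~\ref{thm:fold}(ii). The adjunction inequality in $X_S$ would give $2g-2\ge\Sigma\cdot\Sigma+2\delta\,\Sigma\cdot T$, a contradiction.

Now let $\phi$ be the gradient flow of a Morse function. The number of critical points in $S$ is positive because $S\ne\emptyset$, and even because $HI_*(S,\phi)=0$. Suppose it is two. A small perturbation of the metric is a smooth continuation, and makes the flow Morse-Smale in an isolating neighborhood. The local Morse complex is acyclic, so the indices differ by one. The invariant set then consists of two points and finitely many orbits. A small generic isotopy moves $\Sigma$ off this set, which contradicts the first part.
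\end{proof}

\begin{remark}
Smooth removability is not invariant under topological conjugacy. In case (b) of Theorem~\ref{thm:main} both $\Int U$ and $\bar e(\Int U)$ are diffeomorphic to open subsets of $\R^4$. The flow $\phi_p$ is smooth on both, and $\bar e$ is a conjugacy. If $p$ is not a monomial, then $S_p$ is smoothly removable in the first but not in the second.
\end{remark}

\begin{remark}\label{rem:R4}
If $S\subset\R^4\subset\bS^4$ and $HI_*(S,\phi)=0$, then $(\bS^4)_S$ is a homology $4$-sphere. It is still a continuation invariant, but the Seiberg-Witten index is not defined. Our method does not decide whether topological and smooth removability agree on $\R^4$ itself.
\end{remark}

\appendix

\section{Compressible tori}\label{sec:discs}

We use two theorems of Freedman. In both, a locally flat disc that induces a given framing on its boundary has a product neighborhood extending the framed neighborhood of the boundary, cf.~\cite[Section 9.3]{FQ}. It is thus the core of a topologically embedded $2$-handle.
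\begin{enumerate}
\item[(F1)] Let $D$ be a generically immersed disc in a simply connected $4$-manifold $Z$, with boundary embedded in $\partial Z$. Suppose there is a class $u\in\pi_2(Z)$ with $u\cdot D=1$ and $u\cdot u=0$. Then $\partial D$ bounds a locally flat embedded disc that induces the same framing as $D$, cf.~\cite[Theorem 5.1A]{FQ} and~\cite[Theorem A]{PRT}.
\item[(F2)] A knot in the boundary of the $4$-ball with Alexander polynomial $1$ bounds a locally flat disc, cf.~\cite[Theorem 11.7B]{FQ}. The induced framing is the zero framing.
\end{enumerate}

\begin{proposition}\label{prop:closed}
Let $(X,T)$ be admissible with $[T]$ not characteristic. Then $T$ has a parametrized tubular neighborhood that is compressible in $X$.
\end{proposition}

The hypothesis on $[T]$ holds whenever $X$ is spin, since $[T]$ is primitive. In particular it holds for the $K3$ surface.

\begin{proof}
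Choose a parametrization $e$, and let $Z$ be the closure of the complement of its image. As $Z$ is simply connected, $\{\theta_0\}\times c$ bounds a generically immersed disc $D$ in $Z$. Let $\nu\in\Z$ be the Euler number of its normal bundle relative to the framing $(\partial_\theta,\partial_z)$.

We first make $\nu$ even. If $Z$ is not spin, the Hurewicz theorem provides an immersed sphere with odd normal Euler number, which we add to $D$ if necessary. If $Z$ is spin, then $w_2(X)$ is zero or dual to $[T]$. By hypothesis it is zero. The parity of $\nu$ is then determined by whether the loop of frames along $\{\theta_0\}\times c$, given by its tangent and $\partial_\theta,\partial_z,\partial_r$, lifts to a loop in the spin structure of $X$. Rotating the normal framing of $T$ once along $c$ gives another parametrization, for which this loop changes by the generator of $\pi_1(SO(4))$. For one of the two parametrizations $\nu$ is even.

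Adding a local double point to $D$ changes $\nu$ by $\pm2$, so we may assume $\nu=0$. The product of $\bS^1$ with the boundary of a meridian disc of $V$ is a torus in $\partial Z$ that meets $\partial D$ transversely in one point. Suitably oriented, its class $u\in H_2(Z)=\pi_2(Z)$ satisfies $u\cdot D=1$ and $u\cdot u=0$. Now (F1) gives the required $2$-handle.
\end{proof}

The second example rests on an idea of Rudolph, who placed topologically slice knots on complex curves in order to lower their genus, cf.~\cite[Section 5]{Ru2}.

\begin{proposition}\label{prop:curve}
For a suitable $d$ there is an admissible pair $(X,T)$ with $\SW_X\ne0$ such that $\Omega=\{z_1^d+z_2^d\ne1\}$ is an open subset of $X$ and $T$ has a parametrized tubular neighborhood that is compressible in $\Omega$.
\end{proposition}

\begin{proof}
Let $J$ be the positive untwisted double of the positive trefoil. It has Alexander polynomial $1$. By~\cite[Lemma 2]{Ru2}, applied to the trefoil and then to $J$, the plumbing of the zero-framed annulus along $J$ with a positive Hopf band is a quasipositive surface. Every quasipositive surface is isotopic to a subsurface of the fiber surface of the $(d,d)$ torus link for some $d$~\cite{Ru1}. Fix such a $d$, and write $h=z_1^d+z_2^d$ and $F=h^{-1}(1)$. Radial projection maps $F$ diffeomorphically onto the interior of this fiber surface. So $F$ contains an annulus $A$ that projects to a zero-framed annulus along $J$. Its core $\gamma$ meets the core of the Hopf band once, and hence does not separate the projective curve $\bar F$. In particular $\bar F$ has genus $g\ge1$.

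\emph{The torus.} Choose a small closed annulus $R\subset\C\setminus\{1\}$ encircling $1$, within a disc about $1$ on which $\mu\mapsto\mu^d$ is injective. Arrange, for some $r_0<1$, that $R$ lies in $\{|\mu|\ge r_0\}$ and meets the circle $|\mu|=r_0$ exactly in an arc $I$ of its outer boundary. Since $h(\mu w)=\mu^d$ for $w\in F$, the map
$$
e:R\times A\to\Omega,\qquad e(\mu,w)=\mu w,
$$
is an embedding. Write $R=\bS^1\times[1,2]$, with the outer boundary at $r=1$, and $A=\gamma\times[-1,1]$. This identifies $R\times A$ with $\bS^1\times V$, where $c$ corresponds to $\gamma$. Let $T$ be the core torus.

\emph{The handle.} The star-shaped set $\{|h|\le r_0^d\}$ lies in $\Omega$ and meets the image of $e$ exactly in $e(I\times A)$. Its boundary is a radial graph over $\bS^3\setminus h^{-1}(0)$. By truncation we obtain a smooth star-shaped ball $B$ inside it whose boundary contains $e(I\times A)$. In $\partial B$ this solid torus is a zero-framed neighborhood of the knot $J$. By (F2) it is the attaching region of a topological $2$-handle in $B$. So $e$ is compressible in $\Omega$.

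\emph{The closed manifold.} Let $Y$ be the blowup of $\C P^2$ at $d^2$ points of $\bar F\setminus A$. The proper transform $F'$ of $\bar F$ has trivial normal bundle, and $\Omega$ is an open subset of $Y\setminus F'$. The latter is simply connected, because $Y$ is and an exceptional sphere meets $F'$ transversely in one point. Let $X$ be the fiber sum of two copies of $Y$ along $F'$, formed with a neighborhood of $F'$ that misses the image of $e$. Then $Y\setminus F'$, and with it $\Omega$, embeds in the first half of $X$ by a map that is the identity on the image of $e$.

The manifold $X$ is symplectic by~\cite{Go1}, and it is simply connected. Its Euler characteristic is $2d^2+4g+2$ and its signature is $2-2d^2$, so $b^+(X)=2g+1>1$. By Taubes' theorem~\cite{Ta1} a closed symplectic $4$-manifold with $b^+>1$ has $\SW_X\neq0$. Finally, $T$ is isotopic to the torus $\gamma\times\bS^1$ in the hypersurface $F'\times\bS^1$ along which the two halves are glued. Its complement therefore consists of two simply connected pieces glued along the connected set $(F'\setminus\gamma)\times\bS^1$. By van Kampen's theorem $X\setminus T$ is simply connected, and $(X,T)$ is admissible.
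\end{proof}

\begin{thebibliography}{99}

\bibitem{Con} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{FS1} R.~Fintushel and R.~J. Stern, Knots, links, and 4-manifolds, \emph{Invent. Math.} 134 (1998), 363--400.

\bibitem{FS2} R.~Fintushel and R.~J. Stern, Tori in symplectic 4-manifolds, \emph{Geom. Topol. Monogr.} 7 (2004), 311--333.

\bibitem{Fl} A.~Floer, A refinement of the Conley index and an application to the stability of hyperbolic invariant sets, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 93--103.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Go1} R.~E. Gompf, A new construction of symplectic manifolds, \emph{Ann. of Math.} 142 (1995), 527--595.

\bibitem{Go2} R.~E. Gompf, Quotient manifolds of flows, arXiv:1501.00169.

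\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{Jo} W.~Jongeneel, Asymptotic stability equals exponential stability -- while you twist your eyes, arXiv:2411.03277.

\bibitem{Kv} M.~D. Kvalheim, Differential topology of the spaces of asymptotically stable vector fields and Lyapunov functions, arXiv:2503.10828.

\bibitem{Mc} C.~McCord, Poincar\'e-Lefschetz duality for the homology Conley index, \emph{Trans. Amer. Math. Soc.} 329 (1992), 233--252.

\bibitem{Mi} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{MRS} M.~Mrozek, J.~F. Reineck and R.~Srzednicki, The Conley index over a base, \emph{Trans. Amer. Math. Soc.} 352 (2000), 4171--4194.

\bibitem{PRT} M.~Powell, A.~Ray and P.~Teichner, The 4-dimensional disc embedding theorem and dual spheres, arXiv:2006.05209.

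\bibitem{Re} J.~F. Reineck, Continuation to the minimal number of critical points in gradient flows, \emph{Duke Math. J.} 68 (1992), 185--194.

\bibitem{RV1} T.~O. Rot and R.~C.~A.~M. Vandervorst, Morse-Conley-Floer homology, arXiv:1305.4074.

\bibitem{RV2} T.~O. Rot and R.~C.~A.~M. Vandervorst, Functoriality and duality in Morse-Conley-Floer homology, arXiv:1409.4649.

\bibitem{Ru1} L.~Rudolph, A characterization of quasipositive Seifert surfaces (Constructions of quasipositive knots and links, III), \emph{Topology} 31 (1992), 231--237.

\bibitem{Ru2} L.~Rudolph, Quasipositivity as an obstruction to sliceness, \emph{Bull. Amer. Math. Soc.} 29 (1993), 51--59.

\bibitem{Sa} D.~Salamon, Morse theory, the Conley index and Floer homology, \emph{Bull. London Math. Soc.} 22 (1990), 113--140.

\bibitem{Ta1} C.~H. Taubes, The Seiberg-Witten invariants and symplectic forms, \emph{Math. Res. Lett.} 1 (1994), 809--822.

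\bibitem{Ta2} C.~H. Taubes, The Seiberg-Witten invariants and 4-manifolds with essential tori, \emph{Geom. Topol.} 5 (2001), 441--519.

\bibitem{WY} F.~W. Wilson and J.~A. Yorke, Lyapunov functions and isolating blocks, \emph{J. Differential Equations} 13 (1973), 106--123.

\end{thebibliography}

\end{document}
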